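\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{Regularity of general HJB equations.\\ A short proof by scaling and stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider possibly degenerate Hamilton--Jacobi--Bellman (HJB) equations whose
solution is the value of a control problem for a backward stochastic differential
equation (BSDE), reflected or not. Buckdahn, Huang and Li proved that, away from
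the terminal time, the solution is Lipschitz in time and space jointly, and that
it is jointly semiconcave if there is no obstacle or an upper one. We give a short
proof of both theorems. Brownian scaling turns the initial time into a state
variable, optimal stopping removes the reflection, and each theorem then follows
from one application of an elementary linear inequality. No penalization and no
estimate of the martingale integrand is needed. The proof also removes the
assumption, made in the semiconcavity theorem, that the obstacle is constant or
the generator is independent of $z$.
\end{abstract}

\noindent\textbf{AMS subject classification.} 93E20, 35D40, 60H10, 60G40, 35K65.

\medskip
\noindent\textbf{Keywords.} HJB equation, reflected BSDE, optimal stopping,
Lipschitz continuity, semiconcavity, value function.

\section{Introduction}

This note concerns the HJB equation
\begin{equation}\label{hjb}
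\partial_tV+\inf_{u\in U}H(t,x,V,\nabla V,D^2V,u)=0
\end{equation}
and its versions with a lower and with an upper obstacle $\varphi$,
\begin{align}
\min\Big\{V-\varphi,\ -\partial_tV-\inf_{u\in U}H(t,x,V,\nabla V,D^2V,u)\Big\}&=0,\label{low}\\
\max\Big\{V-\varphi,\ -\partial_tV-\inf_{u\in U}H(t,x,V,\nabla V,D^2V,u)\Big\}&=0.\label{up}
\end{align}
They are posed on $[0,T)\times\R^d$ with $V(T,\cdot)=\Phi$. The set $U$ is a
compact metric space, and
\[
H(t,x,y,q,A,u)=\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(t,x,u)A\big)
+b(t,x,u)\cdot q+f\big(t,x,y,q\sigma(t,x,u),u\big).
\]
No ellipticity is assumed. We study the Lipschitz continuity of $V$ in the pair
$(t,x)$, and its semiconcavity in the following sense (see \cite{CS}).

\begin{definition}
A real function $F$ on a convex subset of a Euclidean space is
\emph{$C$-semiconcave} if, for all points $w^0,w^1$ of this set and all
$\lambda\in[0,1]$,
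\[
\lambda F(w^1)+(1-\lambda)F(w^0)\le F\big(\lambda w^1+(1-\lambda)w^0\big)
+C\lambda(1-\lambda)|w^1-w^0|^2 .
\]
It is \emph{semiconcave} if this holds for some $C\ge0$.
\end{definition}

The inequality says that $F-C|\cdot|^2$ is concave. For continuous $F$ it is
therefore enough to check it for $\lambda=1/2$.

Regularity in $x$ alone is classical; see \cite{IL,K,YZ}. Joint regularity on
$[0,T-\delta]\times\R^d$ was proved by Buckdahn, Cannarsa and Quincampoix
\cite{BCQ} for \eqref{hjb} with $f$ independent of $(y,z)$, by an affine change
of time. Buckdahn, Huang and Li \cite{BHL} obtained it for general $f$ and with
obstacles. They penalize the reflected BSDE and compare the time-changed
penalized equations through several auxiliary BSDEs, with estimates uniform in
the penalty. Related results are due to Jing \cite{J} and to Liu and Wei
\cite{LW} for systems with jumps, and to Wang and Xing \cite{WX} for games.
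Our aim is a simpler proof of the two main theorems of \cite{BHL}.

We first describe the control problem. The coefficients
\[
(b,\sigma):[0,T]\times\R^d\times U\to\R^d\times\R^{d\times m},\qquad
f:[0,T]\times\R^d\times\R\times\R^m\times U\to\R,
\]
$\Phi:\R^d\to\R$ and $\varphi:[0,T]\times\R^d\to\R$ are continuous. We label the
hypotheses as in \cite{BHL}.

\begin{itemize}
\item[H1)] Each of $b,\sigma,f,\Phi,\varphi$ is Lipschitz in its arguments other
than $u$, with a constant independent of $u$.
\item[H2)] These five functions are bounded.
\item[H3)] In the case of \eqref{low}, $\varphi(T,\cdot)\le\Phi$.
\item[H3$'$)] In the case of \eqref{up}, $\varphi(T,\cdot)\ge\Phi$.
\end{itemize}
In the case of \eqref{hjb} the obstacle plays no role, and we set $\varphi=0$.

Let $t<T$, and let $W$ be an $m$-dimensional Brownian motion on $[t,T]$ with
$W_t=0$. A control is a $U$-valued process $u$, progressively measurable for the
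augmented filtration of $W$. It determines processes $(X,Y,Z,K)$ on $[t,T]$ by
\begin{equation}\label{system}
\left\{\begin{aligned}
dX_s&=b(s,X_s,u_s)\,ds+\sigma(s,X_s,u_s)\,dW_s, & X_t&=x,\\
-dY_s&=f(s,X_s,Y_s,Z_s,u_s)\,ds\pm dK_s-Z_s\,dW_s, & Y_T&=\Phi(X_T).
\end{aligned}\right.
\end{equation}
For \eqref{hjb}, $K=0$. For \eqref{low} the sign is $+$ and
$Y_s\ge\varphi(s,X_s)$; for \eqref{up} the sign is $-$ and
$Y_s\le\varphi(s,X_s)$. In these two cases $K$ is continuous and nondecreasing,
$K_t=0$, and $\int_t^T(Y_s-\varphi(s,X_s))\,dK_s=0$. The system has a unique
square integrable adapted solution \cite{PP,EKPPQ}. The value function
\begin{equation}\label{value}
V(t,x)=\inf_u Y_t
\end{equation}
does not depend on the choice of $W$, since controls and solutions are
functionals of its path. It is the unique continuous viscosity solution of
polynomial growth of the corresponding HJB equation \cite{BL1,BL2,WY}. As in
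\cite{BHL}, this identification is the starting point, and we work only with
\eqref{value}.

\begin{theorem}\label{thm1}
Assume H1), H2), and H3) or H3\/$'$) if there is an obstacle. Let $V$ be the
solution of \eqref{hjb}, \eqref{low} or \eqref{up}. For each $\delta\in(0,T)$
there is a constant $C_\delta$ such that
\[
|V(t,x)-V(t',x')|\le C_\delta\big(|t-t'|+|x-x'|\big),\qquad
(t,x),(t',x')\in[0,T-\delta]\times\R^d .
\]
\end{theorem}

The second theorem requires two more hypotheses.
\begin{itemize}
\item[H4)] $\Phi$ is semiconcave, and $f(\cdot,u)$ is semiconcave on
$[0,T]\times\R^d\times\R\times\R^m$ with a constant independent of $u$.
\item[H5)] $b$ and $\sigma$ are differentiable in $(t,x)$, and their derivatives
are Lipschitz in $(t,x)$ with a constant independent of $u$.
\end{itemize}

\begin{theorem}\label{thm2}
Assume H1), H2), H4) and H5). Let $V$ be the solution of \eqref{hjb}, or the
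solution of \eqref{up} with a semiconcave obstacle $\varphi$ satisfying
H3\/$'$). Then $V$ is semiconcave on $[0,T-\delta]\times\R^d$ for each
$\delta\in(0,T)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{BHL}. The latter assumes
in addition either that $\varphi$ is semiconcave and $f$ is independent of $z$
(H6), or that $\varphi$ is constant (H7). Theorem \ref{thm2} covers both cases,
and also allows a nonconstant obstacle together with a generator depending on
$z$. The penalized value functions, which \cite{BHL} estimates on the way to
these theorems, do not appear here.
\end{remark}

\begin{remark}
In H4) one semiconcavity constant serves on all of $[0,T]$. This is how the
hypothesis is used in \cite{BHL}, and constants that blow up near $T$ would not
suffice. Indeed, take $d=1$, $T=1/2$, $b=\sigma=\Phi=0$ and
$f=\min\{1,(x^2+(T-t)^2)^{1/2}\}$. For $0<x\le1/2$ one finds
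$V(0,x)+V(0,-x)-2V(0,0)\ge x^2\log(1+1/x)$.
\end{remark}

The proof has three steps.
\begin{enumerate}
\item We rescale $[t,T]$ to $[0,1]$ and divide $Y$ by $\sqrt{T-t}$. The division
leaves $Z$ unscaled, so that $t$ becomes one more state variable in a system
with Lipschitz coefficients.
\item We write the reflected solution as an optimum over stopping times. It then
suffices to study a BSDE without reflection, for a fixed control and a fixed
stopping time.
\item We apply a linear inequality to the first difference of $Y$, and then to
its second difference plus a multiple of the squared first difference. The
It\^o correction of this square absorbs the term that is quadratic in $Z$.
\end{enumerate}
Each step has antecedents. The change of time is the idea of \cite{BCQ}, also
used in \cite{BHL}. Rescaling stopping times to $[0,1]$ is a device of Jaillet,
Lamberton and Lapeyre \cite{JLL} for American options. The stopping
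representation is known \cite{EPaQ,QS}, and the linear inequality comes from the
linearization argument of El Karoui, Peng and Quenez \cite{EPeQ}. Adding the
square of a first derivative to a second derivative is Bernstein's classical
technique, which we use for finite differences. The contribution of this note is
the normalization in the first step and the way these tools are combined.

Section 2 sets up the rescaled problem and proves Theorem \ref{thm1}. Section 3
proves Theorem \ref{thm2}. The linear inequality and the stopping representation
are stated and proved in the Appendix (Section 4).

\section{Joint Lipschitz continuity of the value function}

Fix $\delta\in(0,T)$ and put $D=[0,T-\delta]\times\R^d$. The constants $C,L,M$
below depend only on $\delta,T,d,m$ and the constants in the hypotheses, and $C$
may change from line to line. We write $\|\cdot\|_q$ for the norm of
$L^q(\Omega)$.

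Let $B$ be an $m$-dimensional Brownian motion on $[0,1]$, with augmented
filtration $(\mathcal F_r)$. Let $\cU$ be the set of progressively measurable
$U$-valued processes, and $\cT$ the set of stopping times with values in
$[0,1]$. For $(t,x)\in D$ and $r\in[0,1]$ put
\[
a=a(t)=\sqrt{T-t},\qquad \theta_r=\theta_r(t)=t+r(T-t),
\]
and define
\begin{equation}\label{coef}
\begin{gathered}
\tilde b(r,t,x,u)=a^2\,b(\theta_r,x,u),\qquad
\tilde\sigma(r,t,x,u)=a\,\sigma(\theta_r,x,u),\\
\tilde f(r,t,x,y,z,u)=a\,f(\theta_r,x,ay,z,u),\qquad
\psi(r,t,x)=\begin{cases}a^{-1}\varphi(\theta_r,x),&r<1,\\
a^{-1}\Phi(x),&r=1.\end{cases}
\end{gathered}
\end{equation}
Given $p=(t,x)\in D$, $u\in\cU$ and $\tau\in\cT$, consider the extended state
$S_r=(t,X_r)\in D$ and the pair $(Y,Z)$ which solve
\begin{align}
X_r&=x+\int_0^r\tilde b(s,S_s,u_s)\,ds+\int_0^r\tilde\sigma(s,S_s,u_s)\,dB_s,
&&0\le r\le1,\label{sde}\\
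Y_r&=\psi(\tau,S_\tau)+\int_r^\tau\tilde f(s,S_s,Y_s,Z_s,u_s)\,ds
-\int_r^\tau Z_s\,dB_s,&&0\le r\le\tau.\label{bsde}
\end{align}
We set $J(p;u,\tau)=Y_0$. Taking conditional expectations in \eqref{bsde} gives
\begin{equation}\label{bound}
|Y_r|\le M:=\sup|\psi|+\sup|\tilde f|<\infty .
\end{equation}
From now on we consider $\tilde f$ only for $|y|\le M$. The functions $a$ and
$1/a$ are smooth on $[0,T-\delta]$, so $(t,y)\mapsto a(t)y$ is Lipschitz on this
range. By H1) and H2) there is therefore an $L>0$ such that, for every $(r,u)$,
\begin{equation}\label{lip}
\text{the functions in \eqref{coef} are $L$-Lipschitz in $(t,x,y,z)$.}
\end{equation}

\begin{lemma}\label{rep}
For $p=(t,x)\in D$ we have $V(p)=a(t)v(p)$, where
\[
v(p)=\begin{cases}
\inf_{u\in\cU}J(p;u,1)&\text{for \eqref{hjb}},\\
\inf_{u\in\cU}\sup_{\tau\in\cT}J(p;u,\tau)&\text{for \eqref{low}},\\
\inf_{u\in\cU}\inf_{\tau\in\cT}J(p;u,\tau)&\text{for \eqref{up}}.
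\end{cases}
\]
\end{lemma}

\begin{proof}
In \eqref{value} use the Brownian motion $W$ defined by $W_{\theta_r}=aB_r$. Its
filtration at time $\theta_r$ is $\mathcal F_r$. Hence $u_r=\bar u_{\theta_r}$
defines a bijection from the controls $\bar u$ for $W$ onto $\cU$. Let
$(\bar X,\bar Y,\bar Z,\bar K)$ solve \eqref{system} with the control $\bar u$.
Substitute $s=\theta_r$, so that $ds=a^2dr$ and $dW_s=a\,dB_r$. Then
$X_r=\bar X_{\theta_r}$ solves \eqref{sde}, and
\[
\big(a^{-1}\bar Y_{\theta_r},\ \bar Z_{\theta_r},\ a^{-1}\bar K_{\theta_r}\big)
\]
solves the BSDE on $[0,1]$ with generator $\tilde f(r,S_r,\cdot,\cdot,u_r)$ and
terminal value $\psi(1,S_1)$. If there is an obstacle, this BSDE is reflected at
$a^{-1}\varphi(\theta_r,X_r)$, which equals $\psi(r,S_r)$ for $r<1$. So
$a^{-1}\bar Y_t=J(p;u,1)$ in the case of \eqref{hjb}. In the other two cases
Lemma \ref{stop} shows that $a^{-1}\bar Y_t$ is the maximum, respectively the
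minimum, of $J(p;u,\tau)$ over $\tau\in\cT$. Now take the infimum over the
controls.
\end{proof}

The sets $\cU$ and $\cT$ do not depend on $p$. It is thus enough to estimate $J$
with $u$ and $\tau$ held fixed.

\begin{proposition}\label{p1}
For all $u\in\cU$, $\tau\in\cT$ and $p^0,p^1\in D$,
\[
|J(p^1;u,\tau)-J(p^0;u,\tau)|\le C|p^1-p^0| .
\]
\end{proposition}

\begin{proof}[Proof (of Theorem \ref{thm1})]
Infima and suprema preserve a common bound and a common Lipschitz constant. By
\eqref{bound} and Proposition \ref{p1}, $v$ is bounded and Lipschitz on $D$. So
is $a$, and hence so is $V=av$.
\end{proof}

For the proof of the proposition we recall the usual estimate for forward
equations. Let $d\xi_r=\mu_r\,dr+\nu_r\,dB_r$ with $\xi_0$ deterministic and
$\mu,\nu$ bounded. Suppose that $|\mu_r|+|\nu_r|\le C(|\xi_r|+\rho)$ for a random
variable $\rho\ge0$. For $q=2,4$, the Burkholder--Davis--Gundy inequality gives
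$E\sup_{s\le r}|\xi_s|^q\le C(|\xi_0|^q+E\rho^q+\int_0^rE|\xi_s|^q\,ds)$. By
Gronwall's lemma,
\begin{equation}\label{gron}
\big\|\sup\nolimits_r|\xi_r|\big\|_q\le C\big(|\xi_0|+\|\rho\|_q\big).
\end{equation}

\begin{proof}[Proof (of Proposition \ref{p1})]
If a quantity $A$ depends on the initial point, write $A^i$ for its value at
$p^i$, and $\Delta A=A^1-A^0$. By \eqref{lip} we may apply \eqref{gron} to
$\xi=\Delta S$ with $\rho=0$, which gives
\begin{equation}\label{dS}
\big\|\sup\nolimits_r|\Delta S_r|\big\|_4\le C|\Delta p| .
\end{equation}
Put $F_r=\tilde f(r,S_r,Y_r,Z_r,u_r)$ and $\eta=L\sup_r|\Delta S_r|$. On
$[0,\tau]$ we have $-d\Delta Y=\Delta F\,dr-\Delta Z\,dB$, and by \eqref{lip}
\[
\Delta F\le L\big(|\Delta Y|+|\Delta Z|\big)+\eta,\qquad \Delta Y_\tau\le\eta .
\]
Lemma \ref{linear} and \eqref{dS} yield
$\Delta Y_0\le C\|\eta\|_2\le C|\Delta p|$. Exchanging $p^0$ and $p^1$ finishes
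the proof.
\end{proof}

\section{Joint semiconcavity of the value function}

For a lower obstacle, the formula of Lemma \ref{rep} contains a supremum, and
semiconcavity can fail. In Example 3.1 of \cite{BHL}, for instance,
$V(t,x)=\max\{0,1-(T-t)\}$. In the other two cases the formula contains only
infima, and these preserve semiconcavity.

In this section we assume the hypotheses of Theorem \ref{thm2}. For a triple
$A^0,A^1,A^*$ we write
\[
\Delta A=A^1-A^0,\qquad \Delta^2A=A^1+A^0-2A^* .
\]
Let $g$ be $L$-Lipschitz and $L$-semiconcave on a convex set, and let
$w^0,w^1,w^*$ be any three points of this set. Adding and subtracting
$2g((w^0+w^1)/2)$, we get
\begin{equation}\label{three}
\Delta^2g(w)=g(w^1)+g(w^0)-2g(w^*)\le L\big(|\Delta^2w|+|\Delta w|^2\big).
\end{equation}

\begin{lemma}\label{calc}
Let $g$ be bounded, Lipschitz and semiconcave on a convex set $O$. Let $O'$ be
convex, and let $\Psi:O'\to O$ and $\gamma:O'\to[0,\infty)$ be $C^2$ with bounded
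first and second derivatives, $\gamma$ being bounded. Then
$\gamma\cdot(g\circ\Psi)$ is semiconcave, with a constant that depends only on
these bounds and on the constants of $g$.
\end{lemma}

\begin{proof}
Let $w^*$ be the midpoint of $w^0,w^1\in O'$. The function $h=g\circ\Psi$ is
bounded and Lipschitz. By \eqref{three},
$\Delta^2h\le C(|\Delta^2\Psi|+|\Delta\Psi|^2)\le C|\Delta w|^2$. Since
$\gamma\ge0$, it follows that
\[
\Delta^2(\gamma h)=\gamma^*\Delta^2h+h^0\Delta^2\gamma
+(\gamma^1-\gamma^*)\Delta h\le C|\Delta w|^2 .\qedhere
\]
\end{proof}

The main estimate of this section is the following.

\begin{proposition}\label{p2}
For all $u\in\cU$, $\tau\in\cT$ and $p^0,p^1\in D$, with $p^*=(p^0+p^1)/2$,
\[
J(p^1;u,\tau)+J(p^0;u,\tau)-2J(p^*;u,\tau)\le C|p^1-p^0|^2 .
\]
\end{proposition}

\begin{proof}[Proof (of Theorem \ref{thm2})]
By Lemma \ref{rep} and Proposition \ref{p2},
\[
v(p^1)+v(p^0)\le 2J(p^*;u,\tau)+C|p^1-p^0|^2
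\]
for all $u$ and $\tau$ (with $\tau=1$ in the case of \eqref{hjb}). Taking the
infimum replaces $J(p^*;u,\tau)$ by $v(p^*)$. We saw in Section 2 that $v$ is
bounded and Lipschitz, so $v$ is semiconcave on $D$. Lemma \ref{calc}, with
$\gamma=a$ and $\Psi$ the identity, shows that $V=av$ is semiconcave on $D$.
\end{proof}

It remains to prove Proposition \ref{p2}. By H5), the entries of $\pm b$ and
$\pm\sigma$ are semiconcave in $(t,x)$, uniformly in $u$. Apply Lemma \ref{calc}
with $\gamma\in\{a^2,a,a^{-1}\}$ and with $\Psi$ equal to $(\theta_r(t),x)$, to
$x$, or to $(\theta_r(t),x,a(t)y,z)$, where $|y|\le M$. After enlarging $L$ we
find that, for every $(r,u)$,
\begin{equation}\label{sc}
\text{$\tilde f$, $\psi$ and the entries of $\pm\tilde b$, $\pm\tilde\sigma$
satisfy \eqref{three} in the variables $(t,x,y,z)$.}
\end{equation}
Fix $u,\tau,p^0,p^1,p^*$ as in the proposition. The superscripts $0,1,*$ now
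refer to the solutions of \eqref{sde} and \eqref{bsde} for these three initial
points.

\begin{lemma}\label{d2S}
$\big\|\sup_r|\Delta^2S_r|\big\|_2\le C|\Delta p|^2$.
\end{lemma}

\begin{proof}
The process $\Delta^2S$ starts at $\Delta^2p=0$. By \eqref{sc}, used with both
signs, its drift and diffusion coefficients are bounded in norm by
$C(|\Delta^2S|+|\Delta S|^2)$. Apply \eqref{gron} with $q=2$ and
$\rho=\sup_r|\Delta S_r|^2$, and then \eqref{dS}.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{p2})]
Let $\kappa=\frac12+4L+8L^2$ and $k_r=2Le^{\kappa r}$. On $[0,\tau]$ define
\[
\cY=\Delta^2Y+k\,(\Delta Y)^2,\qquad \cZ=\Delta^2Z+2k\,\Delta Y\,\Delta Z .
\]
By \eqref{bound}, $\cY$ is bounded and $\cZ$ is square integrable. As before, let
$F_r=\tilde f(r,S_r,Y_r,Z_r,u_r)$, and abbreviate $y=|\Delta Y|$,
$z=|\Delta Z|$. It\^o's formula gives $-d\cY=G\,dr-\cZ\,dB$ with
\[
G=\Delta^2F+k\big(2\Delta Y\,\Delta F-z^2-\kappa y^2\big).
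\]
From \eqref{sc} and \eqref{lip} we have
\begin{align*}
\Delta^2F&\le L\big(|\Delta^2S|+|\Delta^2Y|+|\Delta^2Z|+|\Delta S|^2+y^2+z^2\big),\\
2\Delta Y\,\Delta F&\le 2Ly\big(|\Delta S|+y+z\big)
\le L\big(|\Delta S|^2+3y^2+2yz\big).
\end{align*}
Moreover $|\Delta^2Y|\le|\cY|+ky^2$ and $|\Delta^2Z|\le|\cZ|+2kyz$, while
$L(y^2+z^2)\le\frac k2(y^2+z^2)$ because $k\ge2L$. Adding these inequalities,
we obtain
\[
G\le L\big(|\cY|+|\cZ|\big)+L|\Delta^2S|+L(1+k)|\Delta S|^2
+k\Big[\big(\tfrac12+4L-\kappa\big)y^2+4Lyz-\tfrac12z^2\Big].
\]
By the choice of $\kappa$, the square bracket equals $-\frac12(z-4Ly)^2\le0$. At
time $\tau$, \eqref{sc} and \eqref{lip} for $\psi$ give
\[
\cY_\tau\le L|\Delta^2S_\tau|+(L+k_1L^2)|\Delta S_\tau|^2 .
\]
Hence Lemma \ref{linear} applies with
$\eta=C\sup_r\big(|\Delta^2S_r|+|\Delta S_r|^2\big)$. Using Lemma \ref{d2S} and
\eqref{dS}, we conclude that
\[
\Delta^2Y_0\le\cY_0\le C\|\eta\|_2\le C|\Delta p|^2 .\qedhere
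\]
\end{proof}

\section{Appendix}

The two lemmas below are known in substance, and we include their proofs for
completeness. We work on $[0,1]$ with the Brownian motion $B$ of Section 2. A
pair $(Y,Z)$ on $[0,\tau]$ is called square integrable if $Y$ is continuous and
adapted, $Z$ is progressively measurable, and
$E[\sup_{r\le\tau}|Y_r|^2+\int_0^\tau|Z_r|^2dr]<\infty$.

\subsection{BSDEs}

Let $g(r,y,z)$ be a bounded, progressively measurable generator which is
uniformly Lipschitz in $(y,z)$. For $\tau\in\cT$ and a bounded
$\mathcal F_\tau$-measurable $\zeta$, the equation
\begin{equation}\label{gen}
Y_r=\zeta+\int_r^\tau g(s,Y_s,Z_s)\,ds-\int_r^\tau Z_s\,dB_s,\qquad 0\le r\le\tau,
\end{equation}
has a unique square integrable solution. This is the theorem of Pardoux and Peng
\cite{PP} for the generator $1_{\{s\le\tau\}}g$. The only estimate for backward
equations that we need, besides \eqref{bound}, is the next one; compare
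\cite{EPeQ}.

\begin{lemma}\label{linear}
Let $\tau\in\cT$, and let $(\cY,\cZ)$ be a square integrable pair with
\[
-d\cY_r=G_r\,dr-dK_r-\cZ_r\,dB_r\quad\text{on }[0,\tau],
\]
where $K$ is continuous, adapted and nondecreasing, and $G$ is progressively
measurable and pathwise integrable. Suppose that, for a constant $L\ge0$ and a
random variable $\eta\ge0$ in $L^2$,
\[
G_r\le L\big(|\cY_r|+|\cZ_r|\big)+\eta\quad\text{on }[0,\tau],\qquad
\cY_\tau\le\eta .
\]
Then $\cY_0\le4e^{L+L^2/2}\,\|\eta\|_2$.
\end{lemma}

\begin{proof}
Put $\alpha=L\operatorname{sgn}\cY$ and $\beta=L\cZ/|\cZ|$, with $\beta=0$ where
$\cZ=0$. Then $G\le\alpha\cY+\beta\cdot\cZ+\eta$. Let $\Gamma>0$ solve
$d\Gamma=\Gamma(\alpha\,dr+\beta\,dB)$ with $\Gamma_0=1$, and put
$\bar\Gamma=\sup_{r\le\tau}\Gamma_r$. Since $|\alpha|,|\beta|\le L$, Doob's
inequality gives $\|\bar\Gamma\|_2\le2e^{L+L^2/2}$. By It\^o's formula,
\[
d(\Gamma\cY)=\Gamma(\alpha\cY+\beta\cdot\cZ-G)\,dr+\Gamma\,dK+dN,\qquad
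N_r=\int_0^r\Gamma(\cZ+\cY\beta)\,dB .
\]
Therefore, almost surely,
\[
\cY_0\le\Gamma_\tau\cY_\tau+\eta\int_0^\tau\Gamma_r\,dr-N_\tau
\le2\eta\bar\Gamma-N_\tau .
\]
The variable
$\langle N\rangle_\tau^{1/2}\le\bar\Gamma(\int_0^\tau|\cZ+\cY\beta|^2dr)^{1/2}$
is integrable, so $EN_\tau=0$. Take expectations and apply the Cauchy--Schwarz
inequality.
\end{proof}

\subsection{Reflected BSDEs}

Let $g$ be as above, $\zeta$ a bounded $\mathcal F_1$-measurable variable, and $R$
a bounded continuous adapted process with $R_1\le\zeta$. By
\cite[Theorem 5.2]{EKPPQ} there is a unique triple $(Y,Z,K)$, with $(Y,Z)$ square
integrable and $K$ continuous, adapted, nondecreasing and null at $0$, such that
\[
-dY_r=g(r,Y_r,Z_r)\,dr+dK_r-Z_r\,dB_r,\quad Y_1=\zeta,\quad Y\ge R,\quad
\int_0^1(Y_r-R_r)\,dK_r=0 .
\]
Reflection at an upper barrier, with $R_1\ge\zeta$, reduces to this case on
replacing $Y,Z,\zeta,R$ by their negatives and $g$ by $-g(r,-y,-z)$.

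For $\tau\in\cT$, let $(Y^\tau,Z^\tau)$ solve \eqref{gen} with the terminal value
$\zeta_\tau=R_\tau1_{\{\tau<1\}}+\zeta1_{\{\tau=1\}}$. The following
representation goes back to \cite{EPaQ}; see also \cite{QS}.

\begin{lemma}\label{stop}
For a lower barrier, $Y_0=\max_{\tau\in\cT}Y^\tau_0$. For an upper barrier,
$Y_0=\min_{\tau\in\cT}Y^\tau_0$.
\end{lemma}

\begin{proof}
By the change of signs above it suffices to treat a lower barrier. For any
$\tau$ we have $Y^\tau_\tau=\zeta_\tau\le Y_\tau$. So the pair
$(Y^\tau-Y,Z^\tau-Z)$ satisfies the hypotheses of Lemma \ref{linear} with
$\eta=0$, and $Y_0^\tau\le Y_0$. Now let $\tau=\inf\{r:Y_r=R_r\}\wedge1$. Then
$Y>R$ on $[0,\tau)$, so $K_\tau=0$, and also $Y_\tau=\zeta_\tau$. Thus $(Y,Z)$
solves the same equation on $[0,\tau]$ as $(Y^\tau,Z^\tau)$, and $Y_0=Y_0^\tau$
by uniqueness.
\end{proof}

\end{document}
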